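# Short Proofs for Online Search With a Hint

Claude

*Autonomous unpublished manuscript*

## Abstract

In linear search, a searcher walks along an infinite line until it meets a hidden target. Angelopoulos (2020) gave the searcher a hint that may be false, and asked how well it can do on correct hints while staying $r$-competitive on all hints. He found the optimal tradeoff when the hint is the target's position and when it is the target's direction.

We give short, self-contained proofs of both results from one inequality. The position bound follows by taking a limit. The direction bound follows from the AM–GM inequality and a telescoping sum, which also give the tradeoff in closed form. A comparison of interval lengths then gives the tight tradeoff for $k$-bit hints. We use no theorem on functionals and solve no recurrence.

## 1 Introduction

A searcher starts at a point $O$ of a line, and a target lies at an unknown place on one of the two branches leaving $O$. The *competitive ratio* of a strategy is the supremum, over all targets, of the distance walked divided by the distance from $O$ to the target. The problem is due to Bellman [8] and Beck [6]. Beck and Newman [7] showed that the best ratio is 9, and that it is attained by doubling the search length at each turn. Many lower bounds for variants of the problem rest on a theorem of Gal [11], which reduces the analysis of certain functionals to geometric sequences.

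### 1.1 Searching with a hint

In the model of Angelopoulos [1], which builds on [3, 15], the searcher receives a hint $h$ and follows a strategy $X_h$. The family $(X_h)$ is *$r$-robust* if every $X_h$ has competitive ratio at most $r$. It is *$c$-consistent* if every target is found with ratio at most $c$ when the hint is correct. A family with both properties is *$(c,r)$-competitive*. The goal is to determine the achievable pairs $(c,r)$.

The two Pareto-optimality theorems of [1] concern hints that give the position or the direction of the target. We treat these together as its main result. For arbitrary $k$-bit hints, [1] left a gap, which was closed in [2]. That paper also extends the position result to stars, by an argument that avoids solving recurrences. We consider only the line and make no comparison with the star proof.

### 1.2 Contribution

Write $\rho_z=(z-1)/2$. For $r\ge 9$, let $b_r\ge2$ be the larger root of $b^2=\rho_r(b-1)$. We prove the following.

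- **The hint is the position.** The best consistency of an $r$-robust family is $\frac{b_r+1}{b_r-1}$. This is Theorems 1 and 4 of [1].

- **The hint is the direction.** For $1<c\le r<\infty$, a $(c,r)$-competitive family exists if and only if
$$\frac1{\sqrt{\rho_c}}+\frac1{\sqrt{\rho_r}}\le 1 .$$
We deduce Theorems 5 and 7 of [1], which describe this region by two parameters. We are not aware of an earlier statement of the closed form.

- **The hint is a $k$-bit string.** With $n=2^k\ge2$, the best consistency of an $r$-robust family is $1+2b_r^{2/n}/(b_r-1)$. This is the tight bound of [2], and it implies the $k$-bit bounds of [1].

The strategies are those of [1, 2], up to indexing. The simplification is in the lower bounds.

| Hint | Earlier proof | Proof given here |
|---|---|---|
| Position | Two nested inductions over products of length ratios [1]; for online bidding, a linear program solved through recurrences [3] | One limit, with no induction |
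| Direction | Schuierer's extension [16] of Gal's theorem, and a further fact taken from its proof [1] | AM–GM and a telescoping sum |
| $k$ bits | A structural lemma on parallel searchers, a relabelling of their segments, Gal's theorem, and a growth bound from [12]; see [2] | Adding the logarithmic lengths of intervals |

Several ingredients have precedents.

The ratio of consecutive partial sums is the usual variable in the lower bound of 4 for online bidding [10], and related ratios appear in [3, 4]. Krizanc [13, Lemma 3.4] passes to the limit inferior of such ratios. Our Lemma 4 is an argument of this kind, with the infimum taken over all strategies at once. This supplies the uniformity that is needed when the strategy depends on the target.

Products of the form $w_{i+1}(1-w_i)$ are the *chain sequences* of Wall [17]. Bounding the sum of their square roots by AM–GM is a classical device in that theory (see [9, Chapter III]). Our observation is that the direction theorem reduces to it.

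The intervals of Section 5 are those of Kupavskii and Welzl [14], who analyse them with a potential function. Measuring targets on a logarithmic scale is standard in randomized lower bounds, and [5] does so under a robustness constraint.

None of these results is assumed below.

## 2 Preliminaries

The branches are labelled 0 and 1, and every target $t$ has distance $d(t)\ge1$ from $O$. A strategy is a sequence $(x_i,s_i)_{i\ge0}$. In iteration $i$, the searcher walks out to the *turn point* at distance $x_i$ on branch $s_i$ and comes back. Put
$$S_i=x_0+\dots+x_i,\qquad S_{-1}=0 .$$
A target first reached in iteration $i$ costs $2S_{i-1}+d(t)$.

For lower bounds we assume, as in [1], the *normal form*: the branches alternate, $x_i\ge1$, and $x_{i+2}\ge x_i$. To obtain it, delete every iteration that reaches no new point at distance at least 1. Then keep only the last iteration of each maximal run on the same branch. The runs are finite because both branches must be searched without bound. Neither step raises the cost of any target.

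All upper bounds use one kind of strategy. Given $b>1$, $\delta\in(0,1]$, $\lambda>0$ and a branch $s$, list the following iterations for $i\in\mathbb Z$:

- for even $i$, length $\lambda b^i$ on branch $s$;
- for odd $i$, length $\lambda\delta b^i$ on the other branch.

The strategy $G(b,\delta,\lambda,s)$ performs, in order, those of length at least 1.

**Lemma 1.** *Let $t$ be a target. Put $\kappa=\frac{1+\delta b}{b^2-1}$ if $t$ is on branch $s$, and $\kappa=\frac{1+b/\delta}{b^2-1}$ otherwise. If $G(b,\delta,\lambda,s)$ has a turn point at distance $x\ge d(t)$ on the branch of $t$, then it finds $t$ at cost at most $d(t)+2\kappa x$. There is always such a turn point with $x<b^2d(t)$.*

*Proof.* The two entries of the list just before this turn point have total length $\kappa x(1-b^{-2})$. Each earlier pair is shorter than the next by a factor $b^2$, so all earlier entries sum to $\kappa x$. The last claim holds because consecutive lengths on one branch differ by a factor $b^2$. ∎

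For $\delta=1$ we have $\kappa=1/(b-1)$ on both branches. Hence every $G(b_r,1,\lambda,s)$ has competitive ratio at most $1+2b_r^2/(b_r-1)=r$.

All lower bounds start from the next lemma. Define
$$w_i=\frac{S_{i-1}}{S_i}\in[0,1).$$

**Lemma 2.** *Suppose that a strategy in normal form finds every target on branch $s_i$ with ratio at most $1+2\rho$. Then $S_{i+1}\le\rho x_i$, or equivalently,*
$$w_{i+1}(1-w_i)\ge\frac1\rho. \tag{1}$$

*Proof.* A target at distance $x_i+\varepsilon$ on branch $s_i$ is not reached before iteration $i+2$. Therefore $2S_{i+1}\le2\rho(x_i+\varepsilon)$ for every $\varepsilon>0$. For the equivalence, note that
$$w_{i+1}(1-w_i)=\frac{S_i}{S_{i+1}}\cdot\frac{x_i}{S_i}=\frac{x_i}{S_{i+1}}.\qquad∎$$

## 3 The hint gives the position of the target

Here the hint names a branch and a distance. We first give the strategy.

**Theorem 3.** *For every $r\ge9$ there is a $\big(\frac{b_r+1}{b_r-1},r\big)$-competitive family with position hints.*

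*Proof.* If the hint names distance $d$ on branch $s$, follow $G(b_r,1,d,s)$, which has competitive ratio at most $r$. If the hint is correct, the target is at a turn point. By Lemma 1, its cost is at most $d+2d/(b_r-1)$. ∎

For the matching bound, we show that the partial sums of a robust strategy eventually grow by a factor of little more than $b_r$ at most.

**Lemma 4.** *For every $r\ge9$ and $b>b_r$ there is $D\ge1$ with the following property. In every normal-form strategy of competitive ratio at most $r$, if $S_i\ge D$ then $S_i\le bS_{i-1}$.*

*Proof.* Let $\rho=\rho_r$. Let $m(D)$ be the infimum of $w_i$ over all such strategies and all $i$ with $S_i\ge D$. The function $m$ is nondecreasing with values in $[0,1]$, so it has a limit $L$ as $D\to\infty$.

Suppose that $D>1$ and $S_i\ge\rho D$. A target at distance 1 on the branch opposite to $s_0$ shows that $S_0\le\rho$, so $i\ge1$. By Lemma 2, $S_{i-1}\ge x_{i-1}\ge S_i/\rho\ge D$. Hence $w_{i-1}\ge m(D)$, and (1) gives $w_i(1-m(D))\ge1/\rho$. Taking the infimum and then the limit, we get
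$$m(\rho D)\,(1-m(D))\ge\frac1\rho,\qquad\text{and so}\qquad L(1-L)\ge\frac1\rho .$$
The smaller root of $w(1-w)=1/\rho$ is $1/b_r$. Thus $L\ge1/b_r>1/b$, and $m(D)\ge1/b$ for large $D$. ∎

**Theorem 5.** *Let $r\ge9$. For any type of hint, every $(c,r)$-competitive family has $c\ge\frac{b_r+1}{b_r-1}$.*

*Proof.* Fix $b>b_r$ and take $D$ from Lemma 4. Consider a target at distance $D$, and let $i$ be the iteration in which the strategy for its correct hint finds it. Then $S_i\ge x_i\ge D$, so
$$D\le x_i=S_i-S_{i-1}\le(b-1)S_{i-1}.$$
Therefore $c\ge1+2S_{i-1}/D\ge1+2/(b-1)$. Let $b$ decrease to $b_r$. ∎

The bound is strictly decreasing in $r$, so the families of Theorem 3 are Pareto-optimal.

## 4 The hint gives the direction of the target

Now the hint names a branch. An $r$-robust family is also $r$-consistent, so we may assume $c\le r$. Again we start with the strategy.

**Theorem 6.** *For every $b>1$ and $\delta\in(0,1]$ there is a $(c,r)$-competitive family with direction hints, where*
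$$c=1+2\,\frac{b^2+\delta b^3}{b^2-1},\qquad r=1+2\,\frac{b^2+b^3/\delta}{b^2-1}. \tag{2}$$

*Proof.* On hint $s$, follow $G(b,\delta,1,s)$. By Lemma 1, the ratio is at most $c$ on branch $s$ and at most $r$ on the other branch. Since $\delta\le1$, we have $c\le r$. ∎

The next proof replaces the use of Schuierer's theorem in [1].

**Theorem 7.** *Every $(c,r)$-competitive family with direction hints satisfies*
$$\frac1{\sqrt{\rho_c}}+\frac1{\sqrt{\rho_r}}\le1. \tag{3}$$

*Proof.* Consider the strategy for hint 0. Put $\sigma_i=\rho_c$ if $s_i=0$, and $\sigma_i=\rho_r$ otherwise. By (1) and AM–GM,
$$\frac2{\sqrt{\sigma_i}}\le2\sqrt{w_{i+1}(1-w_i)}\le1+w_{i+1}-w_i .$$
Sum over $0\le i<2N$. Each branch occurs $N$ times, so
$$2N\Big(\frac1{\sqrt{\rho_c}}+\frac1{\sqrt{\rho_r}}\Big)\le2N+w_{2N}-w_0\le2N+1 .$$
Divide by $2N$ and let $N\to\infty$. ∎

It remains to check that Theorem 6 reaches every pair allowed by (3).

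**Corollary 8.** *For $1<c\le r<\infty$, the following are equivalent:*

1. *There is a $(c,r)$-competitive family with direction hints.*
2. *Inequality (3) holds.*
3. *There are $b>1$ and $\delta\in(0,1]$ that satisfy (2).*

*Proof.* By Theorems 6 and 7, it suffices to show that the second statement implies the third. Write $A=\rho_c$ and $B=\rho_r$, so that $1<A\le B$ by (3). For $z>1$, put
$$u(z)=A(1-1/z)-1,\qquad v(z)=B(1-1/z)-1 .$$
Equations (2) say that $u(b^2)=\delta b$ and $v(b^2)=b/\delta$. So it is enough to find $z>1$ with $u(z)>0$ and $u(z)v(z)=z$. We can then take $b=\sqrt z$ and $\delta=\sqrt{u(z)/v(z)}\le1$.

At $z_0=\sqrt{AB}$, two uses of (3) give
$$u(z_0)=A-\big(1+\sqrt{A/B}\big)\ge A-\sqrt A\ge\frac A{\sqrt B}.$$
Symmetrically, $v(z_0)\ge B/\sqrt A$, so $u(z_0)v(z_0)\ge z_0$. Both functions are continuous, increasing and bounded on $[z_0,\infty)$. The intermediate value theorem gives the required $z\ge z_0$. ∎

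The implication from the first statement to the third is Theorem 7 of [1]. The Pareto-optimal pairs are those with equality in (3). For them $z=z_0$ works, which gives
$$b=(\rho_c\rho_r)^{1/4},\qquad\delta=(\rho_c/\rho_r)^{3/4}.$$

The closed form also corrects a side remark in the 2020 version of [1], according to which the robustness diverges as the consistency approaches 5. By (3), the threshold is 3. For example, the pair $(c,r)=(41/9,\,33)$ is achievable.

## 5 The hint is a $k$-bit string

Finally, let the hint take $n\ge2$ values, where $n=2^k$ for a $k$-bit string. The designer chooses what the hint means. Thus $c$-consistency says that each target is found with ratio at most $c$ by at least one of the $n$ strategies.

**Theorem 9.** *For every $r\ge9$ and $n\ge2$ there is an $r$-robust family of $n$ strategies with consistency at most $1+2b_r^{2/n}/(b_r-1)$.*

*Proof.* Take the strategies $G(b_r,1,b_r^{2j/n},0)$ for $0\le j<n$. Each has competitive ratio at most $r$. On either branch, their lengths together form a geometric progression with ratio $b_r^{2/n}$. So some strategy turns on the branch of the target $t$ at a distance in $[d(t),\,b_r^{2/n}d(t))$, and Lemma 1 gives the bound. ∎

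For the lower bound, define the *logarithmic length* of an interval $[p,q]$ of distances as $\ln(q/p)$. We show that each strategy can serve only a limited share of the line in this measure.

**Theorem 10.** *Let $r\ge9$ and $n\ge2$. Every $(c,r)$-competitive family of $n$ strategies has $c\ge1+2b_r^{2/n}/(b_r-1)$.*

*Proof.* Put $A=\rho_c$, fix $b>b_r$, and take $D$ from Lemma 4. Define $\theta$ by $A(b-1)=b^\theta$. Theorem 5 gives $\theta>0$. It suffices to prove $\theta\ge2/n$, because we can then let $b$ decrease to $b_r$.

Since $2/n\le1$, we may assume $\theta\le1$. The function $(g-1)/g^\theta=g^{1-\theta}-g^{-\theta}$ is then increasing, and it equals $1/A$ at $g=b$. Hence
$$A(g-1)\le g^\theta\qquad\text{for }1\le g\le b. \tag{4}$$

Fix $M>1$, and consider the targets on both branches with distance in $[D,MD]$. Call an iteration of one of the strategies *useful* if it finds one of these targets with ratio at most $c$. If iteration $i$ does so for a target $t$, then
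$$S_{i-1}/A\le d(t)\le x_i .$$
In particular, $S_i\ge D$ and $S_{i-1}\le AMD$. By Lemma 4, $g=S_i/S_{i-1}$ is at most $b$. By (4), the logarithmic length of $[S_{i-1}/A,\,x_i]$ is
$$\ln\big(A(g-1)\big)\le\theta\,(\ln S_i-\ln S_{i-1}). \tag{5}$$

For a fixed strategy, the intervals $[S_{i-1},S_i]$ of its useful iterations have disjoint interiors and lie in $[D/b,\,bAMD]$. So the right-hand sides of (5) add up to at most $\theta\ln(b^2AM)$ for that strategy.

By consistency, the intervals $[S_{i-1}/A,\,x_i]$ of all useful iterations, each placed on its own branch, cover $[D,MD]$ on both branches. Therefore
$$2\ln M\le n\,\theta\ln(b^2AM).$$
Letting $M\to\infty$ gives $\theta\ge2/n$. ∎

For $n=2$, the bound is $1+2b_r/(b_r-1)$, which equals 5 at $r=9$. This gives Theorems 9 and 10 of [1], without the restriction there to "asymptotic" strategies.

The upper bounds in Proposition 8 and Theorem 11 of [1] have the form $1+2a^{1+1/n}/(a-1)$ with $1<a\le b_r$. Theorem 9 above is at least as strong, because $a^{2/n}/(a-1)$ is decreasing in $a$ and $2/n\le1+1/n$.
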